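\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gx}{\mathfrak x}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\re}{\mathrm{Re}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
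\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\theTheorem}{\Alph{Theorem}}

\begin{document}
\title{Multiple zeros and Mazur's growth number conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur has conjectured that the Selmer corank of an elliptic curve is bounded
in every $\Z_p$-extension of a quadratic imaginary field other than the
anticyclotomic one, where Heegner points can make it grow like $p^n$.
Assuming the generalized Riemann hypothesis, we prove that in every
non-anticyclotomic $\Z_p$-extension a positive proportion of the twisted
$L$-functions at each high layer vanish to order at most one. No assumption is
made on the rank of the curve. If one also assumes one inequality of the Birch
and Swinnerton-Dyer conjecture, it follows that the corank is at most
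$p^n+O(1)$. The conjecture itself is not proved.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper concerns the question of whether the growth produced by Heegner
points can be exceeded in some other $\Z_p$-extension. Under standard
conjectures we show that it cannot.

Fix a prime $p$ and a quadratic imaginary field $K$ of discriminant $D$. If
$L/K$ is a $\Z_p$-extension, write $L_n$ for its layer of degree $p^n$. Let
$E/\Q$ be an elliptic curve of conductor $N$ with good ordinary reduction at
$p$. By Mazur's control theorem there is an integer $g(L)\ge 0$, the
\emph{growth number}, such that
$$\mathrm{corank}_{\Z_p}\Sel_{p^\infty}(E/L_n)=g(L)\,p^n+O(1).$$
When $L$ is anticyclotomic and the Heegner hypothesis holds, one has $g(L)=1$
under mild conditions. This follows from work of Bertolini and Cornut
\cite{bertolini,cornut}, and is part of Howard's structure theorem
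\cite[Theorem B]{howard}. The divisibility in that theorem has since been
promoted to an equality in many cases; see for example \cite{bck}.

The field $K$ has uncountably many other $\Z_p$-extensions, and Mazur
\cite[\S 18]{mazur} conjectured that $g(L)=0$ for all of them. In the
cyclotomic case this is a theorem of Kato and Rohrlich \cite{kato,rohrlich}.
For the extensions ramified at only one of two primes above $p$, the required
nonvanishing of $L$-values is studied in \cite{kwon-sun,xu}. The results of
\cite{ghkl,kms,kundu-lei,lim} reach other extensions, but under conditions such
as small rank, small Iwasawa invariants, or the nonvanishing of a $p$-adic
height. We know of no analytic result which applies to a given curve and an
arbitrary $L$. The difficulty is that $L$ has only about $q=p^n$ characters of
order $q$, while their $L$-functions have conductor about $q^4$.

For a Hecke character $\chi$ of $K$ of finite order, put
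$$r(\chi)=\ord_{s=1}L(E/K,\chi,s).$$
The analytic form of Mazur's conjecture says that $r(\chi)=0$ for almost all
characters of a non-anticyclotomic $L$. We say that \emph{GRH holds for $\chi$}
if the nontrivial zeros of $L(E/K,\chi,s)$ have real part $1$. Applied to a
single $\chi$ of order $p^n$, this hypothesis gives $r(\chi)\ll n/\log n$.

Our first theorem needs no condition on the reduction at $p$, and the curve need
not come from $\Q$. Call an elliptic curve over $K$ \emph{modular} if its local
parameters at all places are those of an automorphic representation of $GL_2$
over $K$ which is cuspidal or an isobaric sum of two Hecke characters. Curves
defined over $\Q$ are modular. Many further cases are proved in
\cite{caraiani-newton}, and the general case has been announced in
\cite{openai}.

\begin{Theorem}\label{lines}
Let $E$ be a modular elliptic curve over $K$, and let $L/K$ be a
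$\Z_p$-extension other than the anticyclotomic one. Assume GRH for the finite
order characters of $\Gal(L/K)$. There is a $\delta>0$ such that, for all large
$n$, a proportion at least $\delta$ of the characters of $\Gal(L/K)$ of order
$p^n$ satisfy $r(\chi)\le 1$.
\end{Theorem}

At an ordinary prime all the $\Z_p$-extensions can be treated together. Let
$\widetilde K$ be their compositum, and let
$\Gamma=\Gal(\widetilde K/K)\cong\Z_p^2$.

\begin{Theorem}\label{plane}
Let $E/\Q$ have good ordinary reduction at $p$, with $p$ odd and $p$, $D$, $N$
pairwise coprime. Assume GRH for the finite order characters of $\Gamma$. There
is a $\delta>0$ such that, for all but finitely many of these characters
$\chi$, a proportion at least $\delta$ of the Galois conjugates $\chi'$ of
$\chi$ satisfy $r(\chi')\le 1$.
\end{Theorem}

To pass to arithmetic, let $F/K$ be the field cut out by $\chi$, and let
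$s(\chi)$ be the multiplicity of $\chi$ in
$\mathrm{Hom}(\Sel_{p^\infty}(E/F),\Q_p/\Z_p)\otimes\bar\Q_p$. The Birch and
Swinnerton-Dyer conjecture for twists predicts that $s(\chi)=r(\chi)$.

\begin{Corollary}\label{growth}
Assume in addition that $s(\chi)\le r(\chi)$ for the characters in question.
\begin{enumerate}
\item In the situation of Theorem \ref{lines},
$$\mathrm{rank}\,E(L_n)\le
\mathrm{corank}_{\Z_p}\Sel_{p^\infty}(E/L_n)\le p^n+O(1).$$
\item In the situation of Theorem \ref{plane}, $s(\chi)\le1$ for all but finitely
many $\chi$. In particular, only finitely many characters occur more than once
in $E(\widetilde K)\otimes\C$.
\end{enumerate}
\end{Corollary}

These results fall short of Mazur's conjecture in two ways. They are
conditional, and they give the bound $1$ where the conjecture predicts $0$.
Remark \ref{limit} indicates why the method stops there. For comparison, the
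weak Leopoldt conjecture for $E$ over $L$ would give $g(L)\le2$.

The proof averages Weil's explicit formula over a Galois orbit. Averaging over
such orbits is Rohrlich's idea \cite{rohrlich}, and the use of the explicit
formula to bound ranks goes back to Mestre and Brumer \cite{mestre,brumer}. Two
problems have to be solved.

The first is to count ideals of small norm with a given Artin symbol in
$\Gal(L_n/K)$. Their generators lie near a $p$-adic analytic curve, which is in
general transcendental. Section \ref{ideals} gives unconditional bounds for the
number of such ideals and of their ratios. The bound for ratios uses the
determinant method of Bombieri and Pila \cite{bombieri-pila}, in the $p$-adic
form introduced by Heath-Brown \cite{heath-brown}.

With these bounds the explicit formula shows that the average of $r(\chi)$ is at
most $2+o(1)$. The second problem is to get below $2$. In Section \ref{zeros} we
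do this by letting the test function depend on $\chi$, through a short Dirichlet
polynomial. Weights of a similar kind were used by Montgomery and Odlyzko
\cite{montgomery-odlyzko} to study gaps between zeros. The fluctuations which we
exploit are the analogues of those computed for Dirichlet $L$-functions by
Hughes and Rudnick \cite{hughes-rudnick}.

\bigskip
We use the following notation. The ring of integers of $K$ is $\cO$, its
different is $\gd$, and $\Nm$ is the absolute norm. We put $K_p=K\otimes\Q_p$
and $\cO_p=\cO\otimes\Z_p$. Complex conjugation is written with a bar. We fix an
embedding $\iota:K\to\C_p$ and extend it $\Q_p$-linearly to $K_p$. The letter
$\ell$ denotes a rational prime. Implied constants may depend on $E$, $K$, $p$,
$L$, and on any auxiliary object which has been declared fixed, but never on the
layer of the tower.


\section{Ideals with given Artin symbol}\label{ideals}

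Throughout Section \ref{ideals} we fix a $\Z_p$-extension $L/K$, which may be the
anticyclotomic one, and an isomorphism $\Gal(L/K)\cong\Z_p$. Let $I$ be the group
of fractional ideals prime to $p$, and let
$$\lambda:I\longrightarrow\Z_p$$
be the Artin map. All ideals which we count lie in $I$. No conjecture is assumed
in this section.

\subsection{The kernel of the Artin map}

Class field theory provides a continuous homomorphism
$\lambda_p:\cO_p^\times\to\Z_p$ with open image such that
$\lambda(\xi\cO)=\lambda_p(\xi)$ for all $\xi\in K^\times$ prime to $p$. The
exponential identifies $p^2\cO_p$ with $1+p^2\cO_p$. We may therefore choose a
$\Z_p$-basis $z,w$ of $p^2\cO_p$ and an integer $c\ge0$ with
$$\lambda_p(e^z)=0,\qquad \lambda_p(e^w)=p^c.$$
Put $a=\iota(z)$ and $b=\iota(\bar z)$. The line $\Q_pz$ determines $L$. Thus $L$
is anticyclotomic exactly when $a=b$, and cyclotomic exactly when $a=-b$. If
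$ab=0$, then $p$ splits and the component of $z$ at one prime $\gp\mid p$ is
zero.

For $\xi_0\in\cO_p^\times$ and $k\ge0$ define
$$T(\xi_0,k)=\{\xi_0e^{tz}+p^ky\mid t\in\Z_p,\ y\in\cO_p\}.$$
If $ab=0$, this set lies in a single residue class modulo $\gp^k$.

\begin{Lem}\label{tubes}
For $m>c$ and $\rho\in\Z_p$, the set of $\xi\in\cO_p^\times$ with
$\lambda_p(\xi)\equiv\rho\pmod{p^m}$ is covered by $O(1)$ sets $T(\xi_0,m-c)$.
\end{Lem}
\begin{proof}
Two elements of this set in the same coset of $1+p^2\cO_p$ have ratio
$e^{tz+t'w}$ with $p^ct'\equiv0\pmod{p^m}$. For such $t'$ we have
$e^{t'w}\equiv1\pmod{p^{m-c}}$.
\end{proof}

\begin{Rem}\label{generators}
Fix integral representatives $\mathfrak r\in I$ for the ideal classes. To an
integral ideal $\ga\in I$ we attach a generator $\alpha$ of the principal ideal
of the form $\ga\mathfrak r$. Then $\Nm\alpha\ll\Nm\ga$ and
$\lambda_p(\alpha)=\lambda(\ga)+\lambda(\mathfrak r)$. In the counting arguments
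below we fix the ideal classes involved, at the cost of a bounded factor, and
count these generators.
\end{Rem}

\begin{Def}
The group $I_0\subset I$ of \emph{trivial} ideals consists of
\begin{enumerate}
\item the ideals of norm one, if $L$ is cyclotomic,
\item the ideals generated by rational numbers, if $L$ is anticyclotomic,
\item the unit ideal alone, in all other cases.
\end{enumerate}
In each case $\lambda(I_0)=0$.
\end{Def}

\subsection{Counting lemmas}

\begin{Lem}\label{integral}
Suppose $L$ is not anticyclotomic. Uniformly in $m\ge0$, $\rho\in\Z_p$ and
$X\ge1$, the number of integral ideals $\ga$ with $\Nm\ga\le X$ and
$\lambda(\ga)\equiv\rho\pmod{p^m}$ is
$$O(Xp^{-m}+X^{1/3}).$$
\end{Lem}
\begin{proof}
We may assume $m>c$. It is enough to prove that, uniformly in $\xi_0$ and
$k\ge0$,
\begin{equation}\label{tube count}
\#\{\alpha\in\cO\cap T(\xi_0,k)\mid \Nm\alpha\le X\}\ll Xp^{-k}+p^{k/2}.
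\end{equation}
Indeed, the lemma then follows from Lemma \ref{tubes} and Remark
\ref{generators} on taking the largest $k\le m-c$ with $p^k\le X^{2/3}$.

If $ab=0$, the elements counted in (\ref{tube count}) are congruent modulo
$\gp^k$. They are therefore at mutual distance at least $p^{k/2}$ in $\C$, and
there are $O(Xp^{-k}+1)$ of them.

Now assume $ab\ne0$. Choose a nonnegative Schwartz function on $\C$ which is at
least $1$ on the unit disc and has compactly supported Fourier transform. Dilate
it by $\sqrt X$, apply Poisson summation on the class of $\xi_0e^{tz}$ modulo
$p^k$, and sum over $t$ modulo $p^k$. This bounds the left side of
(\ref{tube count}) by a constant times
\begin{equation}\label{poisson}
Xp^{-2k}\sum_{\substack{\nu\in\gd^{-1}\\ \Nm\nu\ll p^{2k}/X}}|S_k(\nu)|,
\qquad S_k(\nu)=\sum_{t\bmod p^k}\exp\big(2\pi i f_\nu(t)/p^k\big),
\end{equation}
where $f_\nu(t)=\Tr(\nu\xi_0e^{tz})$. The Taylor coefficients of $f_\nu$ at every
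point of $\Z_p$ lie in $\Z_p$.

We claim that $S_k(\nu)\ll p^{k/2}$ if $\nu\notin p\gd^{-1}$. Since
$ab(a-b)\ne0$, the elements $z,z^2$ form a $\Q_p$-basis of $K_p$. Hence the map
$y\mapsto(\Tr(yz),\Tr(yz^2))$ has no zero on the compact set
$\gd^{-1}\cO_p\setminus p\gd^{-1}\cO_p$. It follows that there is an integer
$c_1\ge0$, independent of $\nu$, $\xi_0$ and $t$, with
$$\max\big(|f_\nu'(t)|_p,|f_\nu''(t)|_p\big)\ge p^{-c_1}.$$
Put $u=\lfloor k/2\rfloor$; we may assume $u>c_1$. Writing $t=t_0+p^{k-u}t_1$ and
summing over $t_1$ gives
$$|S_k(\nu)|\le p^u\cdot\#\{t_0\bmod p^{k-u}\mid f'_\nu(t_0)\equiv0\bmod p^u\}.$$
At a solution $t_0$ we have $|f''_\nu(t_0)|_p\ge p^{-c_1}$. If $t_0'$ is another
solution, congruent to $t_0$ modulo $p^{c_1+1}$, Taylor's formula gives
$$p^{-u}\ge|f'_\nu(t_0')-f'_\nu(t_0)|_p=|f''_\nu(t_0)|_p\,|t_0'-t_0|_p.$$
Thus $t_0'\equiv t_0\pmod{p^{u-c_1}}$. There are therefore $O(1)$ solutions,
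which proves the claim.

If $\nu$ is divisible by exactly $p^j$ in $\gd^{-1}$, we deduce that
$S_k(\nu)\ll p^{(k+j)/2}$. This is trivial for $j\ge k$, and for $j<k$ it follows
from $S_k(\nu)=p^jS_{k-j}(p^{-j}\nu)$. For any $Y>0$, the lattice $p^j\gd^{-1}$
has $O(Yp^{-2j})$ nonzero elements of norm at most $Y$. Summing over $j$, the
terms $\nu\ne0$ contribute $O(p^{k/2})$ to (\ref{poisson}). The term $\nu=0$
contributes $Xp^{-k}$.
\end{proof}

\begin{Lem}\label{ratios}
Suppose $L$ is not anticyclotomic, and let $A,B\ge1$ satisfy $AB\le p^{m/(4p)}$.
The number of pairs of coprime integral ideals $\ga,\gb$ with
$$\Nm\ga\le A,\qquad \Nm\gb\le B,\qquad \ga\gb^{-1}\notin I_0,\qquad
\lambda(\ga)\equiv\lambda(\gb)\pmod{p^m}$$
is $O((AB)^{1/3})$.
\end{Lem}
\begin{proof}
We may assume $m$ is large, since otherwise $AB$ is bounded.

If $L$ is cyclotomic, then $\lambda$ is a nonzero multiple of $\log_p\circ\,\Nm$.
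The integers $(\Nm\ga)^{2p-2}$ and $(\Nm\gb)^{2p-2}$ are then congruent modulo
$p^{m-O(1)}$, and both are at most $p^{m/2}$. So they are equal, and there are no
pairs to count.

In the remaining cases, let $\alpha,\beta$ be the generators of Remark
\ref{generators} and put $\xi=\alpha/\beta$. Once the ideal classes are fixed,
$\xi$ determines the coprime pair $\ga,\gb$. By Lemma \ref{tubes} we may restrict
to those $\xi$ in one set $T(\xi_0,m-c)$. For two distinct values $\xi,\xi'$, the
element $\alpha\beta'-\alpha'\beta$ of $\cO$ is nonzero and has norm $O(AB)$. If
$ab=0$ it is also divisible by $\gp^{m-c}$, which is impossible for large $m$. In
that case there is at most one $\xi$.

We are left with the case in which the four numbers
$$(\mu_1,\mu_2,\mu_3,\mu_4)=(0,a,b,a+b)$$
are distinct. For each $\xi$ choose $t\in\Z_p$ with
$\xi\equiv\xi_0e^{tz}\pmod{p^{m-c}}$. The norm bound just mentioned gives
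$|\iota(\xi-\xi')|_p\gg(AB)^{-1}$, and hence
\begin{equation}\label{separation}
|t-t'|_p\gg(AB)^{-1}\qquad\text{if }\xi\ne\xi'.
\end{equation}

The determinant $\det(e^{\mu_jt_i})$ is an alternating power series in
$t_1,\dots,t_4$, convergent on the closed unit polydisc. Write
$$\det(e^{\mu_jt_i})=G(t_1,\dots,t_4)\prod_{i<j}(t_j-t_i).$$
Then $G$ is continuous on $\Z_p^4$, and on the diagonal it is a multiple of a
Wronskian:
$$G(t,t,t,t)=\frac1{12}\,e^{2(a+b)t}\prod_{i<j}(\mu_j-\mu_i)\ne0.$$
By compactness there is a $k_0$ such that $|G|_p\asymp1$ whenever the $t_i$ are
all congruent modulo $p^{k_0}$.

Suppose that four distinct values $\xi_i=\alpha_i/\beta_i$ have parameters $t_i$
which are congruent modulo $p^k$, with $k\ge k_0$. Consider
$$\Delta=\det\big(\beta_i\bar\beta_i,\ \alpha_i\bar\beta_i,\
\bar\alpha_i\beta_i,\ \alpha_i\bar\alpha_i\big)_{1\le i\le4}\in\cO.$$
Dividing the $i$th row by the $p$-adic unit $\beta_i\bar\beta_i$ turns it into
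$(1,\xi_i,\bar\xi_i,\xi_i\bar\xi_i)$. Thus $\iota(\Delta)$ is congruent modulo
$p^{m-c}$ to a unit times $\det(e^{\mu_jt_i})$. By (\ref{separation}),
$$p^{-3m/4}\le(AB)^{-6}\ll|\det(e^{\mu_jt_i})|_p\ll p^{-6k}.$$
As $m$ is large, it follows that $\Delta\ne0$ and $|\iota(\Delta)|_p\ll p^{-6k}$.

On the other hand $\bar\Delta=-\Delta$, so $\Delta^2$ is a nonzero rational
integer. Its complex absolute value is $O((AB)^4)$, and hence
$|\iota(\Delta)|_p\gg(AB)^{-2}$. We conclude that $p^k\ll(AB)^{1/3}$. For a
suitable $k$ with $p^k\asymp(AB)^{1/3}$, each class modulo $p^k$ therefore
contains the parameters of at most three values $\xi$.
\end{proof}

Call an integral ideal \emph{primitive} if it is divisible by no rational integer
greater than $1$.

\begin{Lem}\label{primitive}
Suppose $L$ is anticyclotomic. The number of primitive ideals $\ga$ with
$\Nm\ga\le X$ and $\lambda(\ga)\equiv0\pmod{p^m}$ is $O(Xp^{-m}+1)$.
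\end{Lem}
\begin{proof}
Assume $m>c$. Here $z\in\Z_p$, so $\cO\cap T(\xi_0,m-c)$ lies in the lattice
$\cO\cap(\xi_0\Z_p+p^{m-c}\cO_p)$, which has index $p^{m-c}$ in $\cO$. Distinct
primitive ideals in one class have generators, in the sense of Remark
\ref{generators}, which are not proportional over $\R$. Change signs so that
these generators lie in a half plane, and order them by argument. Consecutive
generators form triangles with the origin. These triangles have area $\gg p^m$,
have disjoint interiors, and lie in a disc of area $O(X)$.
\end{proof}

\subsection{Products of primes}\label{products}

Fix an integer $e\ge1$, and put
$$\theta=\frac1{200p},\qquad q=p^n,\qquad\cL=\log q.$$
From now on $n$ tends to infinity. Let $\cP$ be the set of primes of $K$ which lie
above a split rational prime $\ell$ with $q^\theta<\ell\le q^{2\theta}$. By
Mertens' theorem,
\begin{equation}\label{mertens}
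\sum_{\gq\in\cP}\Nm\gq^{-1}\ll1.
\end{equation}

\begin{Def}
A \emph{word} of length $k$, where $1\le k\le4$, is a formal product
$$\gc\cdot\gq_1^{\pm1}\cdots\gq_k^{\pm1}.$$
Here each $\gq_i$ lies in $\cP$, and $\gc\in I$ is either the unit ideal or a
positive power of a prime, with $\Nm\gc\le q^{3/2}$. The \emph{value} of the word
is the resulting fractional ideal $\gx$. Its \emph{weight} is
$(\Nm\gc\,\Nm\gq_1\cdots\Nm\gq_k)^{-1/2}$. The word is \emph{degenerate} if the
part of $\gx$ supported on $\cP$ lies in $I_0$.
\end{Def}

\begin{Prop}\label{off diagonal}
The nondegenerate words with $\lambda(\gx)\equiv0\pmod{p^{n-e}}$ have total weight
$o(1)$.
\end{Prop}
\begin{proof}
Suppose first that $L$ is not anticyclotomic. Write $\gx=\ga\gb^{-1}$ in lowest
terms. For a nondegenerate word we have $\gx\notin I_0$ and
$$\Nm\ga\le q^{3/2+8\theta},\qquad\Nm\gb\le q^{8\theta},\qquad
\Nm(\ga\gb)>q^\theta.$$
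The factor $\mathfrak g$ which has been cancelled is a product of at most four
primes of $\cP$. The weight of the word is
$\Nm(\ga\gb)^{-1/2}\Nm\mathfrak g^{-1}$, and there are $O(1)$ words with given
$\ga$, $\gb$ and $\mathfrak g$. By (\ref{mertens}), the words with value $\gx$
have total weight $O(\Nm(\ga\gb)^{-1/2})$.

Divide the pairs into $O(\cL^2)$ ranges $A/2<\Nm\ga\le A$, $B/2<\Nm\gb\le B$. If
$AB\le q^{40\theta}=q^{1/(5p)}$, then Lemma \ref{ratios} applies with $m=n-e$, and
the range contributes
$$\ll(AB)^{-1/6}\le q^{-\theta/6}.$$
Otherwise $A\gg q^{32\theta}$. Applying Lemma \ref{integral} for each $\gb$, the
range then contributes
$$\ll B^{1/2}\big(A^{1/2}q^{-1}+A^{-1/6}\big)\ll q^{8\theta-1/4}+q^{-4\theta/3}.$$
All these exponents are negative.

Now suppose $L$ is anticyclotomic. Replace each $\gq_i^{-1}$ by $\bar\gq_i$. This
does not change $\lambda(\gx)$, and it gives an integral ideal $j\ga$ with
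$j\in\Z_{>0}$ and $\ga$ primitive. Each such ideal arises from $O(1)$ words, of
weight $j^{-1}\Nm\ga^{-1/2}$. For a nondegenerate word
$q^\theta<\Nm\ga\le q^{7/4}$, and $j\le q$. By Lemma \ref{primitive} the total
weight is $\ll\cL\,(q^{-1/8}+q^{-\theta/2})$.
\end{proof}

\begin{Lem}\label{degenerate}\
\begin{enumerate}
\item In a degenerate word of length one, $\gc\in\cP$.
\item The degenerate words of length two in which $\gc$ is a positive power of a
prime of $\cP$ have total weight $o(1)$.
\item The degenerate words of length four with $\gc=\cO$ have total weight $O(1)$.
\end{enumerate}
\end{Lem}
\begin{proof}
An ideal supported on $\cP$ is trivial exactly when its part $\gq^i\bar\gq^j$
above each rational prime is trivial. In all three cases of the definition of
$I_0$ this forces $|i|=|j|$. Part (a) follows at once.

In (b), all three factors must lie above the same $\ell$, and $\gc$ must be the
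square of a prime. The total weight is then $\ll\sum_{\ell>q^\theta}\ell^{-2}$.
In (c), each rational prime which occurs does so at least twice, and we apply
(\ref{mertens}).
\end{proof}


\section{Central zeros}\label{zeros}

We keep the notation of Section \ref{ideals}. In addition we fix an elliptic curve
$E/K$ and a Hecke character $\psi$ of $K$ of finite order. Theorem \ref{lines}
needs only $\psi=1$; the general case is used for Theorem \ref{plane}.

For $n>e$ and a character $\chi_0$ of $\Gal(L/K)$ of order $q=p^n$, let
$$\cX=\{\chi_0^t\mid t\equiv1\bmod p^e\},$$
and let $\Av$ denote the average over $\chi\in\cX$. The set $\cX$ is a coset of the
group of characters of order dividing $p^{n-e}$. Therefore, for $\gx\in I$,
\begin{equation}\label{orthogonality}
\Av[\chi(\gx)]=0\qquad\text{unless }\lambda(\gx)\equiv0\pmod{p^{n-e}}.
\end{equation}
All estimates below are uniform in $\chi_0$.

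\subsection{Hypotheses}

Put $L(s,\chi)=L(E/K,\psi\chi,s+\frac12)$. Apart from the terms supported above
$p$, the Dirichlet series of $-L'/L(s,\chi)$ has the form
$$\sum_{\gc}\Lambda(\gc)\,u(\gc)\,\chi(\gc)\,\Nm\gc^{-s}.$$
Here $\gc$ runs over the prime powers in $I$, and $\Lambda(\gq^k)=\log\Nm\gq$. The
numbers $u(\gc)$ do not depend on $\chi$, and $|u(\gc)|\le2$ by Hasse's bound. The
coefficients of the omitted terms satisfy the same bound.

We consider the following hypotheses.

\renewcommand{\labelenumi}{H.\arabic{enumi}}
\begin{enumerate}
\item The curve $E$ is modular.
\item GRH holds for $\psi\chi$, for every finite order character $\chi$ of
$\Gal(L/K)$.
\item If $L$ is anticyclotomic, then
$$\sum_{\substack{\ell\le x\\ \ell\ne p\ \mathrm{inert}}}
u(\ell\cO)\frac{\log\ell}{\ell}=o(\log x).$$
\end{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}

Hypotheses H.1 and H.3 are assumed until the end of Subsection \ref{bounding}.
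Hypothesis H.2 is used only in that subsection.

Two classical facts will be needed. First, let $\pi$ and $\pi'$ be isobaric sums
of unitary cuspidal representations. Then $L(s,\pi\times\check\pi')$ has at $s=1$
a pole of exact order $m(\pi,\pi')\ge0$, the number of pairs of isomorphic
constituents \cite{jacquet-shalika,shahidi}. If the Satake parameters have
absolute value one, with traces $u_\pi$ and $u_{\pi'}$, it follows that
\begin{equation}\label{rankin}
\sum_{\gq}u_\pi(\gq)\overline{u_{\pi'}(\gq)}\,\frac{\log\Nm\gq}{\Nm\gq^{1+s}}
=\frac{m(\pi,\pi')}{s}+O(1)\qquad(s\to0^+).
\end{equation}
The second is the Tauberian theorem of Hardy and Littlewood
\cite[\S5.2]{montgomery-vaughan}: if $d_j\ge0$ and
$\sum d_jj^{-1-s}\sim\kappa/s$ as $s\to0^+$, then
$\sum_{j\le x}d_j/j\sim\kappa\log x$.

\begin{Def}
For a split prime $\ell=\gq\bar\gq$ different from $p$, put
$$d(\ell)=\left\{\begin{array}{ll}
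|u(\gq)+u(\bar\gq)|^2&\text{if $L$ is cyclotomic,}\\[2pt]
|u(\gq)+\overline{u(\bar\gq)}|^2&\text{if $L$ is anticyclotomic,}\\[2pt]
|u(\gq)|^2+|u(\bar\gq)|^2&\text{otherwise.}
\end{array}\right.$$
Put $d(\ell)=0$ for all other primes, and define
$$v_n=\frac2{\cL^2}\sum_{q^\theta<\ell\le q^{2\theta}}d(\ell)\frac{(\log\ell)^2}{\ell}.$$
\end{Def}

\begin{Lem}\label{variance}
The sequence $v_n$ converges to a limit $v>0$.
\end{Lem}
\begin{proof}
Let $\pi$ be the unitary automorphic representation attached to the twist of $E$
by $\psi$, and let $\pi^\tau$ be its conjugate under $\Gal(K/\Q)$. The primes of
degree two contribute $O(1)$ to (\ref{rankin}). Expanding the square in $d(\ell)$
therefore gives
$$\sum_\ell d(\ell)\frac{\log\ell}{\ell^{1+s}}=\frac{\kappa}{s}+O(1).$$
Here $\kappa$ is $m(\pi,\pi)$ plus $m(\pi,\pi^\tau)$, $m(\pi,\check\pi^\tau)$ or
$0$, in the three cases respectively. Thus $\kappa\ge1$. The Tauberian theorem and
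partial summation give $v_n\to3\kappa\theta^2$.
\end{proof}

\subsection{The explicit formula}

By a \emph{test function} we mean a smooth, even, compactly supported function
$F:\R\to\R$. Put $\widehat F(y)=\int F(t)e^{ity}\,dt$, and
$$P(F)=P(F,\chi)=\frac2\cL\,\re\sum_{\gc}
\frac{\Lambda(\gc)u(\gc)\chi(\gc)}{\sqrt{\Nm\gc}}\,
F\Big(\frac{\log\Nm\gc}{\cL}\Big).$$
Write the nontrivial zeros of $L(s,\chi)$ as $\frac12+i\gamma$, repeated according
to multiplicity.

\begin{Prop}\label{explicit}
There are real numbers $c_\chi\le4+O(1/\cL)$ such that, for every fixed test
function $F$ and every $\chi\in\cX$,
$$\sum_\gamma\widehat F(\gamma\cL)=c_\chi F(0)-P(F,\chi)+O(1/\cL).$$
\end{Prop}
\begin{proof}
By H.1 the function $C_\chi^{s/2}(2\pi)^{-2s}\Gamma(s+\frac12)^2L(s,\chi)$ is
entire and satisfies the usual functional equation. Here $C_\chi$ is $D^2$ times
the norm of the conductor of $\pi\otimes\chi$. The character $\chi$ is unramified
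outside $p$. It is trivial on $1+p^{n+2}\cO_p$, since that group consists of
$p^n$th powers. So the conductor of $\chi$ has norm $O(q^2)$, and $C_\chi\ll q^4$.
Put $c_\chi=(\log C_\chi)/\cL$.

Apply Weil's explicit formula \cite[\S5.5]{iwaniec-kowalski} to the function
$\cL^{-1}F(t/\cL)$. The conductor gives the term $c_\chi F(0)$, and the primes not
dividing $p$ give $-P(F,\chi)$. The primes above $p$ contribute $O(1/\cL)$. The
gamma factor contributes
$$\ll\int_\R|\widehat F(y\cL)|\log(2+|y|)\,dy\ll1/\cL.$$
This proves the formula.
\end{proof}

\subsection{Moments}

Define a real valued function on $\cX$ by
$$Q=Q(\chi)=\frac2\cL\,\re\sum_{\gq\in\cP}
\frac{\Lambda(\gq)u(\gq)\chi(\gq)}{\sqrt{\Nm\gq}}.$$

\begin{Lem}\label{first moment}
If $F$ is a fixed test function supported in $(-2,2)$, then $\Av[P(F)]=o(1)$. The
same holds for the sum $P^\circ(F)$ obtained by omitting the powers of the primes
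in $\cP$.
\end{Lem}
\begin{proof}
Choose $\beta<2$ such that $F$ is supported in $[-\beta,\beta]$. Suppose $L$ is
not anticyclotomic. By (\ref{orthogonality}) and Lemma \ref{integral}, both
averages are
$$\ll\frac1\cL\sum_{X=2^j\le2q^\beta}\log(2X)\,\big(X^{1/2}q^{-1}+X^{-1/6}\big)
\ll q^{\beta/2-1}+\frac1\cL.$$

Suppose $L$ is anticyclotomic. Powers of split primes are primitive, so Lemma
\ref{primitive} gives the same bound for their contribution. Powers of ramified
primes, and higher powers of inert primes, contribute $O(1/\cL)$. At an inert prime
we have $\chi(\ell\cO)=1$, and these terms contribute $o(1)$ by H.3 and partial
summation.
\end{proof}

\begin{Prop}\label{moments}
Let $F$ be a fixed test function supported in $[-\frac32,\frac32]$. Then
\begin{enumerate}
\item $\Av[Q]=o(1)$, $\Av[Q^2]=v+o(1)$, and $\Av[Q^4]=O(1)$,
\item $\Av[Q\,P(F)]=v+o(1)$, provided $F=1$ on $[0,2\theta]$,
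\item $\Av[Q^2P(F)]=o(1)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Write each factor $Q$ as a sum over $\cP$ plus its complex conjugate, and multiply
out. Since $Q$ is real, each of the five expressions becomes the real part of a
sum indexed by words. The term attached to a word is $\chi(\gx)$ times a
coefficient independent of $\chi$. This coefficient is bounded by a constant times
the weight of the word, because $\Lambda(\gc)\ll\cL$ in the relevant range. By
(\ref{orthogonality}) and Proposition \ref{off diagonal}, the nondegenerate words
contribute $o(1)$ to each average. It remains to treat the degenerate words.

By Lemma \ref{degenerate}, there are none for $Q$, and those for $Q^4$ contribute
$O(1)$. For $Q^2$ the degenerate words are those with
$\gq_1^{\pm1}\gq_2^{\pm1}\in I_0$. These have $\chi(\gx)=1$, and their
coefficients add up to $v_n$. With Lemma \ref{variance} this proves (a).

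In a degenerate word for $Q\,P(F)$ we have $\gc\in\cP$, so
$F(\log\Nm\gc/\cL)=1$. The degenerate terms are therefore the same as those for
$Q^2$. This proves (b).

For $Q^2P(F)$, the degenerate words in which $\gc$ is supported on $\cP$ contribute
$o(1)$, by Lemma \ref{degenerate}(b). If $\gc$ is not supported on $\cP$, the word
is degenerate exactly when $\gq_1^{\pm1}\gq_2^{\pm1}\in I_0$. These words
contribute $v_n\Av[P^\circ(F)]$, which is $o(1)$ by Lemma \ref{first moment}.
\end{proof}

\subsection{Bounding the order of vanishing}\label{bounding}

Both theorems of the introduction will be deduced from the following one.

\begin{Thm}\label{core}
Assume H.1--H.3. There is a $\delta>0$ such that, for all large $n$ and every
choice of $\chi_0$, a proportion at least $\delta$ of the characters $\chi\in\cX$
satisfy $r(\psi\chi)\le1$.
\end{Thm}
\begin{proof}
Fix a test function $g$ supported in $[-\frac12,\frac12]$ with $\int g=1$, and put
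$$J=\int g^2,\qquad\epsilon=\frac1{4J}.$$
Choose $\sigma$ with $\frac34\le\sigma<1$ and $8(1-\sigma)\le\epsilon v/2$. Then fix
a test function $f$ supported in $(-1,1)$, with $0\le f\le1$ and with $f=1$ on
$[-\sigma,\sigma]$. The number $M=\int f$ satisfies
$$\int f^2\le M,\qquad2\sigma\le M\le2.$$
The convolution $f*f$ is supported in $(-2,2)$. The convolutions $f*g$ and $g*g$
are supported in $[-\frac32,\frac32]$, and $f*g=1$ on $[-\frac14,\frac14]$.

For real $x$, consider the test function
$$F_x=(f+xg)*(f+xg)=f*f+2x\,f*g+x^2\,g*g.$$
Its Fourier transform $(\widehat f+x\widehat g)^2$ is nonnegative on $\R$ and takes
the value $(M+x)^2$ at the origin. Moreover $F_x(0)=\int(f+xg)^2\ge0$. Apply
Proposition \ref{explicit} to the three fixed convolutions and combine the results.
By H.2 every $\gamma$ is real, so we may discard all zeros except the central one.
Writing $r=r(\psi\chi)$, we obtain
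\begin{equation}\label{key}
\begin{split}
r\,(M+x)^2\le{}&4\int(f+xg)^2-P(f*f)-2x\,P(f*g)\\
&-x^2P(g*g)+O\Big(\frac{1+x^2}{\cL}\Big),
\end{split}
\end{equation}
uniformly in $x$ and $\chi$.

Now take $x=\epsilon Q(\chi)$, and put $W=(M+\epsilon Q)^2$. Average (\ref{key})
over $\cX$, using Lemma \ref{first moment} and Proposition \ref{moments}. The
result is
$$\Av[rW]\le4M+4J\epsilon^2v-2\epsilon v+o(1)=4M-\epsilon v+o(1).$$
We also have $\Av[W]\ge M^2+o(1)$. Since $2M(2-M)\le8(1-\sigma)$, it follows that
$$\Av[(2-r)W]\ge\epsilon v-2M(2-M)+o(1)\ge\frac{\epsilon v}{2}+o(1).$$

Let $\delta_n$ be the proportion of $\chi\in\cX$ with $r\le1$. As $r$ is a
nonnegative integer, $2-r$ is at most $2$ for these $\chi$ and at most $0$ for the
others. The Cauchy--Schwarz inequality gives
$$\Av[(2-r)W]\le2\,\delta_n^{1/2}\,\Av[W^2]^{1/2}.$$
Finally $\Av[W^2]=O(1)$ by Proposition \ref{moments}(a). Hence $\delta_n$ is
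bounded away from zero for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Take $\psi=1$ and $e=1$. Hypothesis H.3 is vacuous. For $n>1$ the set of characters
of order $p^n$ is a disjoint union of sets $\cX$, so Theorem \ref{core} applies.
\end{proof}

\begin{Rem}\label{limit}
The following heuristic, which is not used in any proof, suggests that the bound
$1$ is the limit of the method. Our estimates use only ideals of norm less than
$q^2$. A common factor $1-q^{1-2s}$ of the functions $L(s,\chi)$ would be invisible
in that range. It would respect GRH, account for half of the zeros, and vanish at
the center. Its square would account for all of the zeros, leaving none to produce
the fluctuations of $Q$. The proof above excludes the second situation but not the
first.
\end{Rem}

\subsection{The $\Z_p^2$-extension}

We now take $E$, $K$ and $p$ as in Theorem \ref{plane}. Let $\widehat\Gamma$ be the
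group of finite order characters of $\Gamma$. For a $\Z_p$-extension $L/K$, let
$\widehat\Gamma_L$ be the subgroup of characters which factor through $\Gal(L/K)$.

\begin{Lem}\label{cosets}
The set of $\chi\in\widehat\Gamma$ with $r(\chi)>0$ is contained in a finite union
of cosets $\psi\,\widehat\Gamma_L$.
\end{Lem}
\begin{proof}
Since $E$ is ordinary at $p$, there is a bounded $p$-adic measure on $\Gamma$ whose
integral against each $\chi\in\widehat\Gamma$ is a nonzero multiple of the
algebraic part of $L(E/K,\chi,1)$; see \cite{hida,perrin-riou}, and also
\cite{deppe}. The modified Euler factors at $p$ do not vanish, because the
reduction is good. The measure is nonzero, by Rohrlich's theorem \cite{rohrlich}
applied to $E$ and to its quadratic twist by $K$.

A theorem of Monsky \cite[\S2]{monsky} describes the finite order characters at
which a bounded measure on $\Z_p^2$ vanishes. They form a finite union of sets,
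each defined by prescribing the values of the character on part of a basis. For a
nonzero measure each such set is a single character or a coset
$\psi\,\widehat\Gamma_L$.
\end{proof}

\begin{Lem}\label{inert}
If $\psi\in\widehat\Gamma$ is not anticyclotomic, then the estimate in H.3 holds.
\end{Lem}
\begin{proof}
Let $\eta$ be the Dirichlet character with $\eta(j)=\psi(j\cO)$. It has odd order.
It is nontrivial, since $\eta(\Nm\ga)=\psi(\ga)\psi(\bar\ga)$. Let $\omega$ be the
quadratic character of $K$, and let $a_\ell$ be the trace of Frobenius on $E$. For
an inert prime $\ell\nmid Np$,
$$u(\ell\cO)=\Big(\frac{a_\ell^2}{\ell}-2\Big)\eta(\ell).$$
Neither $\eta$ nor $\eta\omega$ has trivial square. Comparing central characters
shows that neither is a self-twist of the representation of $GL_2$ over $\Q$
attached to $E$. Detect the inert primes by $(1-\omega(\ell))/2$, and apply
(\ref{rankin}) over $\Q$. This gives
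$$\sum_{\ell\ne p\ \mathrm{inert}}u(\ell\cO)\frac{\log\ell}{\ell^{1+s}}=O(1)
\qquad(s\to0^+).$$
The real and imaginary parts of $u(\ell\cO)$ become nonnegative after adding $2$.
Apply the Tauberian theorem to each of them, and subtract the corresponding
estimate for the constant $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
There is nothing to prove for a Galois orbit on which $r$ vanishes. Every other
orbit meets one of the finitely many cosets of Lemma \ref{cosets}. So it suffices
to treat the characters $\psi\chi_0$, where $\psi$ and $L$ are fixed and
$\chi_0\in\widehat\Gamma_L$ has large order $p^n$.

Suppose that $L$ and $\psi$ are both anticyclotomic. Since $N$ is prime to $D$, the
theorems of Cornut and Vatsal \cite{cornut-vatsal} apply. They show that each
Galois orbit of anticyclotomic characters of large order contains a character with
$r\le1$. This property is shared by the whole orbit, by the Waldspurger and
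Gross--Zagier formulas \cite{yzz}.

In all other cases H.3 holds, either vacuously or by Lemma \ref{inert}. Choose
$e\ge1$ with $\psi^{p^e}=1$. For $t\equiv1\pmod{p^e}$ we have
$\psi\chi_0^t=(\psi\chi_0)^t$. Thus $\psi\cX$ is contained in the Galois orbit of
$\psi\chi_0$, and makes up a proportion at least $p^{-e}$ of it. The claim follows
from Theorem \ref{core}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
The $p^n$th cyclotomic polynomial is irreducible over $\Q_p$, so $s(\chi)$ is
constant on Galois orbits. By Theorem \ref{lines} or Theorem \ref{plane}, all but
finitely many orbits contain a character with $s(\chi)\le r(\chi)\le1$. Hence
$s(\chi)\le1$ for all but finitely many $\chi$. The Kummer map bounds the
multiplicities in the Mordell--Weil group by those in the Selmer group, and this
proves (b).

For (a), restriction to the Galois invariants of a Selmer group over a finite
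Galois extension has finite kernel and cokernel. The corank of
$\Sel_{p^\infty}(E/L_n)$ is therefore the sum of $s(\chi)$ over the $p^n$
characters of $\Gal(L_n/K)$.
\end{proof}

\end{document}
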